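\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathscr E}\def\D{\mathscr D}\def\B{\mathscr B}
\def\LL{\mathcal L}\def\d{\mathrm d}\def\e{\mathrm e}
\def\Var{\mathrm{Var}}\def\Ent{\mathrm{Ent}}
\def\lam{\lambda}\def\Lam{\Lambda}\def\eps{\varepsilon}\def\kap{\kappa}
\allowdisplaybreaks

\title{\bf Non-Reversible Perturbations of Functional Inequalities for
L\'evy Type Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded measurable perturbations of the drift and the jump rates of a symmetric
Markov process are studied, with no assumption of reversibility, curvature or
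regularity. We determine how much of a super Poincar\'e inequality passes to the
new invariant measure, with dimension-free constants. In particular, a
log-Sobolev inequality always leaves a Poincar\'e inequality, but it need not
leave any super Poincar\'e inequality. Thus the Aida--Shigekawa theorem does not
extend to non-gradient drifts. We also find the condition under which
exponential convergence in $L^2$ persists. Pure jump processes and smooth
diffusions in the plane show that the results are sharp.
\end{abstract}

\noindent AMS subject classification: 60J75, 60J60, 47D07, 60E15.\\
\noindent Keywords: Super Poincar\'e inequality; log-Sobolev inequality; weak
Poincar\'e inequality; non-reversible perturbation; L\'evy type Dirichlet form.

\section{Introduction}

Inequalities of Poincar\'e and Sobolev type turn an estimate on a Dirichlet form
into a convergence rate for a Markov semigroup, see \cite{BGL,Wbook}. The direct
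criteria for them need regular coefficients, and rough coefficients are reached
by perturbation. One therefore wants to know how much of an inequality is left
after the generator has been perturbed.

Much is known when the perturbed process is again reversible, so that its
invariant measure $\e^V\mu$ is explicit. For diffusions, the log-Sobolev
inequality survives if $V$ is bounded \cite{HS} or Lipschitz \cite{AS}; see
\cite{A01,CG,G} for explicit constants and \cite{BLW} for growth conditions.
Chen, Wang and Wang \cite{CWW} extended this theory to L\'evy type Dirichlet
forms. They motivated it by the operator $L+b\cdot\nabla$, which has the same
square field as $L$ and a different invariant measure. Their hypotheses, however,
are placed on $V$, and $V$ is unknown when $b$ is not a gradient.

In the non-reversible case, size conditions on $b$ are known to give the existence
of the density $\e^V$ and bounds on its integrability \cite{S,BR,W17,BCR,BKS}.
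Functional inequalities for $\e^V\mu$ were obtained by Wang \cite{W16},
Monmarch\'e \cite{M}, and Monmarch\'e and S.~Wang \cite{MW}. These works use
gradient estimates or couplings, and they need one-sided Lipschitz or
dissipativity conditions on the drift. The perturbation theorem of \cite{MW}, for
instance, proceeds by showing that $V$ is the sum of a bounded function and a
Lipschitz function.

In this paper we find what survives when only the size of the perturbation is
controlled. The answer differs from the reversible one. Suppose that $\mu$
satisfies a Poincar\'e inequality and a super Poincar\'e inequality with rate
$\exp[c(1+r^{-1/\delta})]$. The case $\delta=1$ is the log-Sobolev inequality, and
a potential $|x|^p$ corresponds to $\delta=2-2/p$. Then every bounded perturbation
has the following properties.
\begin{center}
\begin{tabular}{lll}
exponential convergence in $L^2$ & if $\delta\ge 2/3$ & ($p\ge 3/2$),\\
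Poincar\'e inequality & if $\delta\ge 1$ & ($p\ge 2$),\\
log-Sobolev inequality & if $\delta\ge 3/2$ & ($p\ge 4$).
\end{tabular}
\end{center}
None of the three thresholds can be lowered, either for pure jump processes or for
smooth diffusions on $\R^2$. These statements are special cases of Theorems
\ref{T1} and \ref{T2}, which treat all rate functions and are sharp for all
doubling profiles.

Let $\mu$ be a probability measure on a Polish space $E$. Let $(\E,\D)$ be a
symmetric Dirichlet form on $L^2(\mu)$ with $1\in\D$ and generator $L$, such that
\[
\E(f):=\E(f,f)=\mu(\Gamma(f)),\qquad
\Gamma(f)(x)=|\nabla f|^2(x)+\frac12\int_E(f(x)-f(y))^2N(x,\d y).
\]
Here the measure $J(\d x,\d y):=\frac12\mu(\d x)N(x,\d y)$ is symmetric, and
$\nabla:\D\to L^2(\mu;H)$ is linear, $H$ being a separable Hilbert space. We
assume that $\nabla$ obeys the Leibniz rule on $\D_b:=\D\cap L^\infty(\mu)$ and the
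chain rule for piecewise $C^1$ Lipschitz functions. In particular, $\nabla f=0$
a.e.\ on each level set of $f$. Either part of $\Gamma$ may vanish. The forms of
\cite{CWW} have $\nabla=0$ and $N(x,\d y)=(q(x,y)+q(y,x))\mu(\d y)$.

Given measurable maps $b:E\to H$ and $w:E\times E\to[1,\kap]$, we add the drift $b$
and multiply the jump rates by $w$:
\[
\LL f(x)=Lf(x)+b\cdot\nabla f(x)+\int_E(f(y)-f(x))(w(x,y)-1)N(x,\d y).
\]
Any positive lower bound on $w$ can be made equal to $1$ by rescaling $N$. For a
pure jump form only $w$ is present. The precise definition of $\LL$ is
$-\mu(g\LL f)=\B(f,g)$, where for $f,g\in\D$
\[
\B(f,g)=\mu\big(\nabla f\cdot(\nabla g-gb)\big)
+\int(f(x)-f(y))\big(w(x,y)g(x)-w(y,x)g(y)\big)\,\d J .
\]
Put $a(x,y)=|w(x,y)-w(y,x)|$. We call the perturbation bounded if, for some $K>0$,
\begin{itemize}
\item[{\bf(A)}] $|b(x)|^2+\int_Ea(x,y)^2N(x,\d y)\le K^2$ for $\mu$-a.e.\ $x$.
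\end{itemize}
We also use a weaker condition, modelled on the one-sided condition of \cite{CWW}.
\begin{itemize}
\item[{\bf(A$'$)}] $J$ is the symmetrization of $\mu(\d x)Q(x,\d y)$ for a kernel $Q$
such that $|b(x)|^2+\int_Ea(x,y)^2Q(x,\d y)\le K^2$ for $\mu$-a.e.\ $x$.
\end{itemize}
Let $P_t=\e^{t\LL}$. We shall see that $P_t$ has an invariant probability measure
$\mu_V=\e^V\mu/\mu(\e^V)$. As in \cite{CWW} we set
\[
\E_V(f)=\mu_V(\Gamma(f))\in[0,\infty],\qquad f\in\D_b .
\]
By \eqref{diss} below, the energy $-\mu_V(f\LL f)$ of the perturbed process lies
between $\E_V(f)$ and $\kap\E_V(f)$. Section 2 treats the super Poincar\'e
inequality for $\E_V$. Section 3 treats the weak Poincar\'e inequality and the
convergence of $P_t$.

\section{Perturbations of the Super Poincar\'e Inequality}

The super Poincar\'e inequality of \cite{W00} reads
\begin{equation}\label{sp}
\mu(f^2)\le r\E(f)+\beta(r)\mu(|f|)^2,\qquad r>0,\ f\in\D .
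\end{equation}
We use it in Faber--Krahn form. Let $0<\lam_1\le\lam_2\le\cdots$ tend to infinity,
and assume that
\begin{equation}\label{FK}
\lam_n\mu(f^2)\le\E(f)\qquad\text{whenever }f\in\D,\ \mu(f\ne0)\le2^{-n}.
\end{equation}
Cutting $f$ at its median, and $|f|$ at the level $2^n\mu(|f|)$, we get
\begin{equation}\label{PS}
\Var_\mu(f)\le\lam_1^{-1}\E(f),\qquad
\mu(f^2)\le2\lam_n^{-1}\E(f)+2^{n+1}\mu(|f|)^2 .
\end{equation}
Conversely, a spectral gap $\lam$ allows $\lam_n=\lam/2$, and \eqref{sp} allows
$\lam_n=1/(2r)$ as soon as $\beta(r)\le2^{n-1}$. So \eqref{FK} amounts to a
Poincar\'e inequality together with \eqref{sp}, and the profile $\lam_n=cn^\delta$
corresponds to $\beta(r)=\exp[c'(1+r^{-1/\delta})]$. The log-Sobolev inequality
\begin{equation}\label{LS}
\Ent_\mu(f^2)\le C_{LS}\,\E(f)
\end{equation}
gives $\lam_n=n\log2/C_{LS}$ by Jensen's inequality. It follows in turn from
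$\lam_n=cn$, see \cite[\S3.3]{Wbook} and \cite[Proposition 5.1.3]{BGL}.

Let $\lam_n^V$ be the best constant in \eqref{FK} for $\E_V$ and $\mu_V$ on $\D_b$.
The implications above use only truncations of $f$, so they apply to $\lam_n^V$ as
well. We estimate $\lam_n^V$ in \S2.1 and show in \S2.2 that the estimate is
attained.

\subsection{The perturbed inequality}

The following quantities describe the loss:
\[
R_n=K\sum_{i=1}^n\lam_i^{-1/2},\qquad
\Lam_n=\inf_{k\ge n}\frac{\lam_k}{(1+R_k)^2}.
\]
The number $R_n$ will bound the oscillation of $V$ outside a set of measure
$2^{-n}$. Note that $R_n/n$ decreases to $0$.

\begin{thm}\label{T1}
Assume \eqref{FK} and {\bf(A$'$)}. Then $P_t$ is a Markov semigroup, and it has a
unique invariant probability measure $\mu_V$ with density in $L^2(\mu)$. This
density is positive a.e. Moreover, there is a constant $C_0$, depending only on
$\kap$, with the following properties.
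\begin{itemize}
\item[$(1)$] If {\bf(A)} holds and $n_0=\min\{n\ge C_0:R_n\le n/C_0\}$, then
\begin{equation}\label{main}
\lam^V_{2n}\ge C_0^{-1}\Lam_n\quad(n\ge n_0),\qquad
\lam_1^V\ge\e^{-C_0n_0}\Lam_1 .
\end{equation}
\item[$(2)$] Under {\bf(A$'$)} alone, \eqref{main} holds with
$\inf_{k\ge n}\lam_k/k^2$ in place of $\Lam_n$, for some $n_0$ depending only on
$\kap$, $K$ and $(\lam_n)$.
\end{itemize}
\end{thm}

\begin{cor}\label{C1}
Assume {\bf(A)}.
\begin{itemize}
\item[$(1)$] If \eqref{LS} holds, then for a constant $C$ depending only on $\kap$,
\[
\Var_{\mu_V}(f)\le C_{LS}\exp\big[C(1+C_{LS}K^2)\big]\,\E_V(f),\qquad f\in\D_b .
\]
\item[$(2)$] If $\lam_n=cn^\delta$ with $1\le\delta<2$, then
$\lam_n^V\ge c'n^{2\delta-2}$ for some $c'>0$ and all $n$. In particular, $\E_V$
satisfies a log-Sobolev inequality if \eqref{FK} holds with $\lam_n=cn^{3/2}$.
\end{itemize}
\end{cor}

The order $K^2$ of the exponent in (1) is optimal, as is seen from the Gaussian
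measure on $\R$ with $b(x)=K\,\mathrm{sgn}\,x$.

The proof has two main steps. First we test the stationary equation with functions
of the density, as in \cite{BR,A01}, and find that $V$ has the tails of a Lipschitz
function. There is no pointwise bound on $\Gamma(V)$. The second step, Lemma
\ref{L4}, replaces such a bound by a Hardy type inequality, and the factor
$(1+R_k)^2$ comes from there.

In this subsection $C$ denotes constants depending only on $\kap$. By {\bf(A$'$)},
\begin{equation}\label{min}
\mu(|b|^2g)+\int a(x,y)^2\min\{g(x),g(y)\}\,\d J\le K^2\mu(g),\qquad g\ge0 .
\end{equation}
Under {\bf(A)} the same holds with $\max$ in place of $\min$.

\begin{lem}\label{L1}
$P_t$ is an analytic Markov semigroup on $L^2(\mu)$. If $\lam_n\ge4K^2$ and $u_t$
stands for $P_tu$ or $P_t^*u$, then
\begin{equation}\label{decay}
\mu(u_t^2)\le\e^{-\lam_nt/4}\mu(u^2)+2^{n+2}\sup_{s\ge0}\mu(|u_s|)^2 .
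\end{equation}
There is a probability density $\rho\in L^2(\mu)$ with $P_t^*\rho=\rho$ for all $t$.
\end{lem}

\begin{proof}
For $|g(y)|\le|g(x)|$ write
\[
w(x,y)g(x)-w(y,x)g(y)=w(x,y)(g(x)-g(y))+(w(x,y)-w(y,x))g(y).
\]
By \eqref{min} and the Cauchy--Schwarz inequality,
\[
|\B(f,g)|\le\E(f)^{1/2}\big(\kap\E(g)^{1/2}+K\mu(g^2)^{1/2}\big),\qquad
2\B(f,f)\ge\E(f)-K^2\mu(f^2).
\]
So $\B$ is a closed sectorial form. We have $\B(1,g)=0$ and $\B(f^+,f^-)\le0$.
Hence $P_t1=1$, and $P_t$ preserves positivity by \cite[Theorem 2.6]{O}. By
\eqref{PS},
\[
\frac{\d}{\d t}\mu(u_t^2)=-2\B(u_t,u_t)
\le-\frac{\lam_n}4\mu(u_t^2)+\lam_n2^n\mu(|u_t|)^2,
\]
which gives \eqref{decay}. The probability densities $P_t^*1$ are therefore bounded
in $L^2(\mu)$. Any weak limit point of their Ces\`aro means can be taken as $\rho$.
\end{proof}

Let $\rho\in L^2(\mu)$ be any non-negative, non-zero invariant density, and put
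$V=\log\rho$. Then $\rho\in\D$ and $\B(\cdot,\rho)=0$. Label the two points of a pair
$(x,y)$ as $x_+,x_-$ so that $\rho(x_+)\ge\rho(x_-)$. Write $f_\pm=f(x_\pm)$ and
$\Delta f=f_+-f_-$. The stationary equation becomes
\begin{equation}\label{S}
\mu\big(\nabla f\cdot(\nabla\rho-\rho b)\big)+J(j\,\Delta f)=0,\qquad f\in\D,
\end{equation}
where $j=w(x_+,x_-)\rho_+-w(x_-,x_+)\rho_-$ is the current. Let
$B=\{\Delta\rho<2a\rho_-\}$. Since $j\ge\Delta\rho-a\rho_-$, we have
\begin{equation}\label{j}
j\ge\tfrac12\Delta\rho-a\rho_-1_B,\qquad
|j|\le\min\{\kap\rho_+,\ \kap\Delta\rho+a\rho_-\},
\end{equation}
and $\Delta V\le\min\{2a,\log(2\kap)\}$ on $B$. Put $m=0$ when {\bf(A)} is assumed
and $m=\log(2\kap)$ otherwise. Finally, let
\[
\nu=\rho\mu,\qquad Z=\nu(E),\qquad
\E_\rho(f)=\nu(|\nabla f|^2)+J\big(\rho_+(\Delta f)^2\big),
\]
so that $\mu_V=\nu/Z$ and $\E_\rho\le2Z\E_V$.

\begin{lem}\label{L2}
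Let $t\in\R$, let $I\subset(t,\infty)$ be a bounded open interval, and let
$\varphi(v)$ be the length of $I\cap(-\infty,v)$. With $\tau=\mu(V>t-m)$,
\[
\E(\varphi(V))\le4K^2\tau,\qquad\text{and}\qquad
\E_\rho(\varphi(V))\le8K^2\e^{\sup I}\tau\quad\text{if }|I|\le1 .
\]
If $I\subset(-\infty,-t)$, the same holds with $\tau=\mu(V<-t+m)$.
\end{lem}

\begin{proof}
Take $f=\psi(\rho)$ in \eqref{S}, where $\psi(r)=\int_0^rs^{-2}1_I(\log s)\,\d s$. Then
\[
\nabla f\cdot(\nabla\rho-\rho b)\ge
\tfrac12\psi'(\rho)|\nabla\rho|^2-\tfrac12|b|^21_{\{V>t\}}.
\]
On $B$ we have $0\le\Delta f\le\Delta\rho/\rho_-^2\le2a/\rho_-$, and $\Delta f=0$
unless $V_+>t$. So \eqref{j} gives
\[
\E(f,\rho)\le\mu(|b|^21_{\{V>t\}})+4J(a^21_B1_{\{V_+>t\}})\le4K^2\tau .
\]
In the last step we use the $\max$ form of \eqref{min} under {\bf(A)}. Under
{\bf(A$'$)} we use \eqref{min} and the bound $V_-\ge V_+-m$ on $B$. The case
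$I\subset(-\infty,-t)$ is the same, with $\{V_-<-t\}$ in place of $\{V_+>t\}$.

Now $|\nabla\varphi(V)|^2=\psi'(\rho)|\nabla\rho|^2$, and
$(\Delta\varphi(V))^2\le\Delta f\,\Delta\rho$ by the Cauchy--Schwarz inequality. This
proves the first bound. If $|I|\le1$, then $\Delta\varphi(V)\le\e^{\sup I}\Delta f$
and $\Delta\varphi(V)\le1\wedge\Delta V\le2\Delta\rho/\rho_+$. Multiplying these two
inequalities and using $\rho\le\e^{\sup I}$ on $\{V\in I\}$, we get
$\E_\rho(\varphi(V))\le2\e^{\sup I}\E(f,\rho)$.
\end{proof}

By Lemma \ref{L2} and \eqref{PS}, the $\mu$-variance of $(V\wedge0)\vee(-T)$ stays
bounded as $T\to\infty$. Hence $\rho>0$ a.e. If $u$ is the difference of two
invariant probability densities in $L^2(\mu)$, then $P_t^*|u|\ge|u|$, and both sides
have the same integral. So $u^+$ and $u^-$ are invariant, and each of them is either
zero or positive a.e. This forces $u=0$, which proves uniqueness.

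From now on we normalize $\rho$ so that $0$ is a $\mu$-median of $V$. We fix
$\eps\in(0,1/10)$, to be chosen small in terms of $\kap$. The constants $C$ do not
depend on $\eps$.

\begin{lem}\label{L3}
We have $\mu(|V|>r_n-m)\le2^{-n}$ for all $n\ge1$, where $r_n=3R_n$ under
{\bf(A)} and $r_n=\eps n/2+C'$ under {\bf(A$'$)}. Here $C'\ge R_1$ depends only on
$\eps,\kap,K$ and $(\lam_n)$.
\end{lem}

\begin{proof}
Let $T(t)=\mu(V>t)$ and suppose that $T(t)\le2^{-n}$. Apply \eqref{FK} to
$\varphi(V)$ with $I=(t+m,t+m+s)$. Lemma \ref{L2} gives
\[
T(t+m+s)\le\frac{4K^2}{\lam_ns^2}\,T(t).
\]
Starting from $T(0)\le1/2$ and taking $s=3K\lam_n^{-1/2}$ at step $n$, we obtain
$T(3R_n+nm)\le2^{-n-1}$. The choice $s=1$ then shows that $T$ decays faster than any
exponential, because $\lam_n\to\infty$. The lower tail is treated in the same way,
using $|I|-\varphi(V)$.
\end{proof}

In both cases $r_n$ increases, $r_n/n$ decreases, and $r_1\ge K\lam_1^{-1/2}$. Let
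$n_0$ be any integer with
\begin{equation}\label{n0}
n_0\ge1/\eps,\qquad r_{n_0}\le\eps n_0,\qquad K^2\le\eps\lam_{n_0}.
\end{equation}
Under {\bf(A)}, the $n_0$ of Theorem \ref{T1}(1) has these properties if
$C_0\ge3/\eps$, since $K\lam_n^{-1/2}\le R_n/n$. Define the cut-off
$\eta_n=(r_n+1-|V|)^+\wedge1$. For $n\ge n_0$ we have $r_n\le\eps n$, and
\begin{equation}\label{tail}
\nu(|V|>r_n)+K^{-2}\E_\rho(\eta_n)\le C\e^{\eps n}2^{-n},\qquad
\tfrac12\le Z\le C\e^{\eps n}.
\end{equation}
Indeed, $\nu(|V|>r_n)\le\sum_{i\ge n}\e^{\eps(i+1)}2^{-i}$, which also bounds
$Z-\e^{r_n}$. The estimate on $\E_\rho(\eta_n)$ is Lemma \ref{L2} for the intervals
$\pm(r_n,r_n+1)$.

\begin{lem}\label{L4}
Let $r\ge1$, and let $0\le u\in\D_b$ vanish on $\{|V|\ge r\}$. Then
$u\sqrt\rho\in\D_b$ and
\[
\E(u\sqrt\rho)\le C\big(r^2\E_\rho(u)+K^2\nu(u^2)\big).
\]
\end{lem}

\begin{proof}
Let $W=(V\wedge r)\vee(-r)\in\D_b$, so that $u\sqrt\rho=u\e^{W/2}\in\D_b$. Put
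$u_*=u_+\wedge u_-$ and
\[
\mathcal I=\nu(u^2|\nabla W|^2)+J\big(u_*^2(\Delta\rho)^2/\rho_+\big).
\]
This is finite, because $\rho=\e^W$ on $\{u>0\}$. Since
$|\Delta(u\sqrt\rho)|\le|\Delta u|\sqrt{\rho_+}+u_*\Delta\rho/\sqrt{\rho_+}$, we have
\begin{equation}\label{EI}
\E(u\sqrt\rho)\le2\E_\rho(u)+2\mathcal I .
\end{equation}

To bound $\mathcal I$ we take $f=u^2W$ in \eqref{S}. For the local part,
\begin{align*}
\nabla f\cdot(\nabla\rho-\rho b)&=\rho\,(u^2\nabla W+2uW\nabla u)\cdot(\nabla W-b)\\
&\ge\rho\big(\tfrac12u^2|\nabla W|^2-Cr^2|\nabla u|^2-Cu^2|b|^2\big).
\end{align*}
For the jump part we use the identity
\[
\Delta f=u_+u_-\Delta W+\Delta u\,(u_+W_+ +u_-W_-).
\]
If $u_+u_-\ne0$, then $\Delta W=\Delta V\ge\Delta\rho/\rho_+$. Also
$u_+u_-\le2u_*^2+2(\Delta u)^2$ and $a\le\kap$. So \eqref{j} gives
\begin{align*}
u_+u_-\Delta W\,j&\ge\frac{u_*^2(\Delta\rho)^2}{2\rho_+}-2u_+u_-a^2\rho_-\\
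&\ge\frac{u_*^2(\Delta\rho)^2}{2\rho_+}-4a^2u_*^2\rho_--C\rho_+(\Delta u)^2 .
\end{align*}
Using $u_++u_-=2u_*+|\Delta u|$ and both bounds on $|j|$, we get
\begin{align*}
\big|\Delta u\,(u_+W_++u_-W_-)\,j\big|
&\le\kap r\rho_+(\Delta u)^2+2r|\Delta u|\,u_*(\kap\Delta\rho+a\rho_-)\\
&\le\frac{u_*^2(\Delta\rho)^2}{4\rho_+}+a^2u_*^2\rho_-+Cr^2\rho_+(\Delta u)^2 .
\end{align*}
Finally, $u_*^2\rho_-\le\min\{(u^2\rho)_+,(u^2\rho)_-\}$. Hence \eqref{S} and
\eqref{min} yield $\mathcal I\le C(r^2\E_\rho(u)+K^2\nu(u^2))$, and \eqref{EI}
completes the proof.
\end{proof}

\begin{lem}\label{L5}
Let $\eps$ be small enough. Let $n\ge n_0$, let $h\in\D$ satisfy $0\le h\le1$, and
put $v=\mu_V(h>0)$.
\begin{itemize}
\item[$(1)$] If $4^{-n-1}<v\le4^{-n}$, then
$\mu_V(h^2)\le C(1+r_n)^2\lam_n^{-1}\E_V(h)+v/8$.
\item[$(2)$] If $v\le1/2$, then
$\mu_V(h^2)\le C\e^{3r_n}\lam_1^{-1}\E_V(h)+2^{-n/2}$.
\end{itemize}
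\end{lem}

\begin{proof}
For $u=h\eta_k$ we have
\begin{equation}\label{cut}
\nu(h^2)\le\nu(u^2)+\nu(|V|>r_k),\qquad
\E_\rho(u)\le2\E_\rho(h)+2\E_\rho(\eta_k).
\end{equation}

(1) Take $k=3n$ and $r=r_{3n}+1\le3r_n+1$. Since $n\ge1/\eps$, for small $\eps$ we have
\[
\mu(u>0)\le\e^r\nu(h>0)\le C\e^{4\eps n}4^{-n}\le2^{-n}.
\]
By \eqref{FK} and Lemma \ref{L4},
$\lam_n\nu(u^2)\le\E(u\sqrt\rho)\le Cr^2\E_\rho(u)+CK^2\nu(u^2)$. The last term can be
absorbed, because $K^2\le\eps\lam_n$. Now \eqref{cut} and \eqref{tail} give
\[
\nu(h^2)\le Cr^2\lam_n^{-1}\E_\rho(h)+C\e^{9\eps n}8^{-n}.
\]
For small $\eps$ the last term is at most $2^{-2n-6}\le Zv/8$. It remains to divide
by $Z$.

(2) Take $k=n$ and $r=r_n+1$. We have $\nu(h=0)\ge1/4$, and $\nu(|V|>r_n)\le1/8$ for
small $\eps$. Hence $\mu(u=0)\ge\e^{-r}/8$. Since
$\mu(u=0)\mu(u^2)\le\Var_\mu(u)$, it follows from \eqref{PS} that
\[
\nu(u^2)\le\e^r\mu(u^2)\le8\e^{2r}\lam_1^{-1}\E(u)\le8\e^{3r}\lam_1^{-1}\E_\rho(u).
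\]
The last step holds because $\rho_+\ge\e^{-r}$ wherever $\Delta u\ne0$, and
$\rho\ge\e^{-r}$ wherever $\nabla u\ne0$. Moreover,
$K^2/\lam_1\le r_1^2\le\e^{2\eps n}$. So \eqref{cut} and \eqref{tail} give the
assertion with the error term $C\e^{6\eps n}2^{-n}\le2^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It remains to prove \eqref{main}. We use the slicing argument of \cite{BCLS}. Since
$\E_V(|f|)\le\E_V(f)$, we may take $0\le f\in\D_b$. For $i\in\mathbb Z$ let
\[
h_i=(2^{-i}f-1)^+\wedge1,\qquad v_i=\mu_V(h_i>0)=\mu_V(f>2^i).
\]
Then $\sum_i4^i\E_V(h_i)\le\E_V(f)$ and $v_{i+1}\le\mu_V(h_i^2)$. Suppose that
\begin{equation}\label{slice}
\mu_V(h_i^2)\le M\E_V(h_i)+v_i/8\qquad\text{for all }i .
\end{equation}
Multiplying by $4^i$ and summing, we get
$\frac14\sum_i4^iv_i\le M\E_V(f)+\frac18\sum_i4^iv_i$. The sum is finite, so
\[
\mu_V(f^2)\le4\sum_i4^iv_i\le32M\E_V(f).
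\]

If $n\ge n_0$ and $\mu_V(f>0)\le4^{-n}$, then Lemma \ref{L5}(1) gives \eqref{slice}
with $M=M_n:=C\sup_{k\ge n}(1+r_k)^2/\lam_k$. If only $\mu_V(f>0)\le1/2$, we treat the
slices with $v_i>4^{-n_0}$ by Lemma \ref{L5}(2) with $n=4n_0+6$. This gives
\eqref{slice} with $M=\max\{M_{n_0},\e^{Cn_0}/\lam_1\}$. Both assertions follow, since
$\Lam_1\le\lam_1$, $r_k=3R_k$ under {\bf(A)}, and $r_k\le k$ for $k\ge n_0$ in either
case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In (1) put $x=C_{LS}K^2$. Then $R_n\le3\sqrt{xn}$, so that $n_0\le C(1+x)$ and
$\Lam_1\ge\log2/[C_{LS}(1+3\sqrt x)^2]$. In (2), $R_n$ is of order $n^{1-\delta/2}$,
and so $\Lam_n$ is of order $n^{2\delta-2}$.
\end{proof}

\begin{rem}
Suppose that the perturbed process is reversible, that is, $\nabla\rho=\rho b$ and
$j=0$. Then $\Delta\rho\le a\rho_-$, and \eqref{min} gives
$\mathcal I\le K^2\nu(u^2)$ directly. The factor $r^2$ disappears from Lemma \ref{L4},
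and \eqref{main} holds with $\lam_n$ in place of $\Lam_n$. This recovers the stability
of \eqref{LS} under Lipschitz perturbations, cf.\ \cite{AS} and \cite[\S2.4]{CWW}. So
the loss in Theorem \ref{T1} is caused by the stationary current.
\end{rem}

\subsection{Examples}

In the first two examples the current runs through channels on which $\mu$ is steep
and $\mu_V$ is flat. Constants may now depend on the example, and $\asymp$ means
equality up to such constants. The first example shows that Theorem \ref{T1}(1) is
sharp for every doubling profile.

\begin{exa}\label{E1}
Let $1=\lam_1\le\lam_2\le\cdots$ tend to infinity, with
$\sup_n\lam_{2n}/\lam_n<\infty$. There is a pure jump form on a countable set which
satisfies \eqref{FK} with the profile $c\lam_n$, and a perturbation satisfying
{\bf(A)}, such that $\lam_n^V\le C\Lam_n$ for all large $n$.
\end{exa}

\begin{proof}
We construct a graph with masses $\pi(x)$ and conductances $c(x,y)$. Then $\mu$ is
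the normalization of $\pi$, $N(x,\{y\})=c(x,y)/\pi(x)$, and
$\D=\{f\in L^2(\mu):\E(f)<\infty\}$.

Start from the path $0,1,2,\dots$, with
\[
\pi(i)=2^{-i},\qquad c(i-1,i)=\lam_i2^{-i},\qquad
\rho(i)=\prod_{k=1}^i(1+\lam_k^{-1/2}).
\]
For $n\ge1$ let $L_n=\lceil\log_2\rho(n)\rceil+1$ and $q_n=\rho(n)^{1/L_n}$. Then
$L_n\asymp1+R_n$, $L_n\le n+1$ and $2^{1/3}\le q_n\le2$. Join $n$ to $0$ by a new path
$n=z_0,z_1,\dots,z_{L_n}=0$, called the $n$th channel. On it put
$\rho(z_l)=q_n^{L_n-l}$ and
\[
c(z_{l-1},z_l)=\frac{2^{-n}}{\rho(z_{l-1})-\rho(z_l)},\qquad
\pi(z_l)=\frac{2^{-n}}{\lam_n\rho(z_l)}\quad(0<l<L_n).
\]
Let $w=1$, except that
\[
w(i-1,i)=1+\lam_i^{-1/2}+\frac2{\lam_i\rho(i-1)},\qquad i\ge1 .
\]
Then $w\le4$ and $a(i-1,i)\le3\lam_i^{-1/2}$, so {\bf(A)} holds with $K^2=14$. The flux
$c(x,y)(w(x,y)\rho(x)-w(y,x)\rho(y))$ equals $2^{-n}$ along the $n$th channel, and it
equals $2^{1-i}=\sum_{n\ge i}2^{-n}$ from $i-1$ to $i$. So it is a sum of flows around
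cycles. Since $\rho(n)=\e^{o(n)}$ and $\lam_n$ grows at most polynomially, we have
$\rho\in\D$, and the flux has finite energy. Hence \eqref{S} holds.

To check \eqref{FK}, delete the first edge of each channel. What remains is a union of
paths issuing from $0$, along which $\pi$ decreases at each step by a factor of at
least $2^{1/3}$. Let $x'$ be the predecessor of $x\ne0$. By Young's convolution
inequality,
\[
\sum_x\pi(x)(f(x)-f(0))^2\le C\sum_{x\ne0}\pi(x)(f(x)-f(x'))^2 .
\]
If $x=n$, or $x$ is interior to the $n$th channel, then $c(x',x)\ge\lam_n\pi(x)$ and
$\pi(x)\ge c8^{-n}$. In particular the Poincar\'e inequality holds. Now let
$\mu(f\ne0)\le2^{-k}$ with $k$ large. Then $f(0)=0$, and only points with
$\pi(x)\le C2^{-k}$ contribute on the right. For these points $k\le3n+C$, and so
$\lam_n\ge c\lam_k$. This proves \eqref{FK} with the profile $c\lam_k$.

Let $f_n(z_l)=\sin(\pi l/L_n)$ on the $n$th channel, and $f_n=0$ elsewhere. Each
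interior point of this channel has $\mu_V$-mass $\asymp2^{-n}/\lam_n$. Hence
\begin{equation}\label{fn}
\mu_V(f_n^2)\asymp L_n2^{-n}/\lam_n,\qquad\E_V(f_n)\le C2^{-n}/L_n,
\end{equation}
and $\mu_V(f_n\ne0)\le2^{-n/2}$ for large $n$. Therefore
$\lam_k^V\le C\Lam_{2k}\le C\Lam_k$ for large $k$, where the last step uses the
doubling property.
\end{proof}

The same loss occurs for smooth diffusions in the plane.

\begin{exa}\label{E2}
Let $p>1$. There are a smooth function $U$ on $\R^2$, with
$U(z)=|z|^p+O(|z|)$ at infinity, and a smooth bounded vector field $b$ with the
following properties. For $\mu\propto\e^{-U}\d z$ and $\E(f)=\mu(|\nabla f|^2)$,
\eqref{FK} holds with $\lam_n=cn^{2-2/p}$. For the invariant measure of
$\LL=\sum_i\partial_i^2+(b-\nabla U)\cdot\nabla$,
\[
\lam_n^V\le C\inf_{k\ge n}k^{2-4/p},\qquad n\ge1 .
\]
With Theorem \ref{T1}, this shows that $\mu_V$ satisfies a Poincar\'e inequality if
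and only if $p\ge2$, and a log-Sobolev inequality if and only if $p\ge4$. For $p=2$,
the measure $\mu$ satisfies \eqref{LS}, while $\mu_V$ satisfies no super Poincar\'e
inequality.
\end{exa}

\begin{proof}
(a) \emph{Construction.} Write $z=(x,y)$, and let $\D$ be the closure of
$C_0^\infty(\R^2)$. Let $s\ge1$ be a smooth radial function with $s=|z|$ for
$|z|\ge2$. Let $\theta$ be smooth and non-decreasing, with bounded derivative and
$\theta=2k+3$ on $[2k,2k+1]$ for $k\ge0$. Put $g(s)=\theta(s^{p-1})^{p/(p-1)}$. As
$t+1\le\theta(t)\le t+4$, we have
\[
s\le g(s)-s^p\le C_1s,\qquad0\le g'(s)\le Cs^{p-1}.
\]
Let $\sigma=x^{p-1}$, and fix $x_0\ge2$ with $x_0^{p-1}\ge2C_1$. Let
$A=\zeta(x)\e^x$, where $\zeta$ is smooth and increases from $0$ on $(-\infty,x_0]$ to
$1$ on $[x_0+1,\infty)$. Set
\[
F=\frac1{1+\e^{\sigma y}},\qquad G=F(1-F)\asymp\e^{-\sigma|y|}.
\]
Terms containing $\zeta$ or $A$ are read as $0$ for $x\le x_0$. Define
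\begin{gather*}
\rho=1+AF,\qquad\e^U=\e^{s^p}+AG\e^{g(s)},\\
\mathbf j=\e^{-g(s)}s^{p-2}(-y,x),\qquad b=\rho^{-1}(\nabla\rho+\e^U\mathbf j).
\end{gather*}
Then $\rho\in\D$, and $\e^{-U}(\nabla\rho-\rho b)=-\mathbf j$ is divergence free. So
\eqref{S} holds. Explicitly,
\[
\rho b=(A'F,0)+\e^{s^p-g(s)}s^{p-2}(-y,x)+AG\,Y,
\]
where $Y=\big(-(\sigma'+s^{p-2})y,\ xs^{p-2}-\sigma\big)$. The first two terms are
$O(\rho)$. Where $\sigma|y|\le2x$ we have $|y|/x\le2/\sigma$, so $Y$ is bounded, and
$AG\le\rho$. Where $\sigma|y|>2x$ we have $AG\le\e^{-(x+|y|)/4}$, and $Y$ grows at most
polynomially. Hence $b$ is bounded.

(b) \emph{Proof of \eqref{FK}.} We use a weighted estimate of the kind introduced in
\cite{HZ}. Let $h=x+g(s)-s^p$. By the choice of $x_0$, the set
$\Omega=\{x>x_0,\ \sigma|y|<h\}$ is contained in $\{\sigma|y|\le2(C_1+1)x\}$. In
particular $s\asymp x$ on $\Omega$. The function
\[
U_0=s^p+\zeta(x)(h-\sigma|y|)^+
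\]
is locally Lipschitz, and $U-U_0$ is bounded. This also gives $U=|z|^p+O(|z|)$.

Let $X=z/s-\frac12(0,\mathrm{sgn}\,y)$. Then $X$ is bounded, and
$\mathrm{div}\,X\le C$ in the sense of distributions. Off $\Omega$ we have
$X\cdot\nabla U_0\ge\frac p2s^{p-1}-C$. On $\Omega\cap\{x>x_0+1\}$ we have
$U_0=g(s)+x-\sigma|y|$, and so
\[
X\cdot\nabla U_0=g'(s)\Big(1-\frac{|y|}{2s}\Big)+\frac xs(1-\sigma'|y|)
+\frac\sigma2-\frac{\sigma|y|}s\ge\frac\sigma2-C .
\]
The rest of $\Omega$ is bounded. Thus
$X\cdot\nabla U_0-\mathrm{div}\,X\ge cs^{p-1}-C$ on $\R^2$. Multiply by
$s^{p-1}f^2\e^{-U_0}$, integrate by parts, and use the Cauchy--Schwarz inequality.
This gives
\begin{equation}\label{U}
\mu(s^{2p-2}f^2)\le C\mu(|\nabla f|^2+f^2).
\end{equation}
Consequently the embedding $\D\subset L^2(\mu)$ is compact, and the Poincar\'e
inequality holds.

Let $\mu(f\ne0)\le2^{-n}$ with $n$ large. Put $r=\gamma n^{1/p}$ and
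$\phi=f\cdot((2-|z|/r)^+\wedge1)$. On $\{|z|\le2r\}$ the density of $\mu$ lies between
$\e^{-Cr^p}$ and $C$. The planar Faber--Krahn inequality
$\int\phi^2\,\d z\le C|\{\phi\ne0\}|\int|\nabla\phi|^2\,\d z$ therefore gives
\[
\mu(\phi^2)\le C2^{-n}\e^{Cr^p}\mu(|\nabla f|^2+f^2)
\le C2^{-n/2}\mu(|\nabla f|^2+f^2),
\]
if the constant $\gamma>0$ is small. Applying \eqref{U} on $\{|z|>r\}$, we obtain
$\mu(f^2)\le Cn^{2/p-2}\mu(|\nabla f|^2+f^2)$. This proves \eqref{FK}.

(c) \emph{The channels.} Let $x_k=(2k)^{1/(p-1)}$, $D_k=x_k^{2-p}$ and
\[
S_k=[x_k,x_k+c_1D_k]\times[0,c_1D_k].
\]
If $c_1$ is small and $k$ is large, then $s^{p-1}\in[2k,2k+1]$ and
$0\le\sigma y\le x$ on $S_k$. So on $S_k$ the function $g(s)$ is constant, and
\[
\rho\asymp\e^{x-\sigma y},\qquad\e^U\asymp\e^{x-\sigma y+g(s)},\qquad
\rho\,\e^{-U}\asymp\e^{-g(x_k)}.
\]
Let $f_k$ be a fixed smooth bump function rescaled to $S_k$. Then
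$\E_V(f_k)\le Cx_k^{2p-4}\mu_V(f_k^2)$, and $\mu_V(S_k)\le2^{-x_k^p}$ for large $k$.
Since $x_{k+1}/x_k\to1$, the bound on $\lam_n^V$ follows.
\end{proof}

For the truncated stable-like forms of \cite{CW,CWW} the profile grows so fast that
the loss does not change the type of the rate.

\begin{exa}\label{E3}
Let $E=\R^d$, $\mu\propto\e^{-|x|^p}\d x$ with $p>1$, $\alpha\in(0,2)$, and
\[
\E(f)=\iint_{|x-y|\le1}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,\d y\,\mu(\d x).
\]
By \cite[Example 1.2(2)]{CW}, \eqref{sp} holds with
$\beta(r)=c\exp[c\log^{p/(p-1)}(1+r^{-1})]$. The form is irreducible, so it has a
spectral gap by \cite[Corollary 1.2]{W14}. Thus \eqref{FK} holds with
$\lam_n=c'\exp(c'n^{1-1/p})$.

Let $w:\R^d\times\R^d\to[1,\kap]$ be any measurable function with
$|w(x,y)-w(y,x)|\le C|x-y|^\gamma$ for some $\gamma>\alpha/2$. Then {\bf(A$'$)} holds
with $Q(x,\d y)=1_{\{|x-y|\le1\}}|x-y|^{-d-\alpha}\d y$. By Theorem \ref{T1}(2),
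$\E_V$ satisfies the log-Sobolev inequality, and it satisfies \eqref{sp} with the same
$\beta$ up to the value of $c$.
\end{exa}

\section{The Weak Poincar\'e Inequality and Exponential Convergence}

When $\Lam_1=0$, the Poincar\'e inequality for $\E_V$ may fail, but a weak Poincar\'e
inequality in the sense of \cite{RW} still holds. Since $P_t$ is not symmetric, it may
also still converge exponentially fast. The condition for this has $1+R_n$ in place of
$(1+R_n)^2$. Below, $\|\cdot\|$ is the norm of $L^2(\mu_V)$, on which $P_t$ is a
contraction.

\begin{thm}\label{T2}
Assume \eqref{FK} and {\bf(A)}, and let $n_0$ be as in Theorem \ref{T1}$(1)$.
\begin{itemize}
\item[$(1)$] For a constant $C$ depending only on $\kap$, and all $n\ge n_0$,
\[
\Var_{\mu_V}(f)\le C\lam_1^{-1}\e^{9R_n}\E_V(f)+2^{2-n/2}\|f\|_\infty^2,\qquad
f\in\D_b .
\]
\item[$(2)$] If $c_0:=\inf_n\lam_n/(1+R_n)>0$, then there is $t_0>0$, depending only
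on $\kap$, $K$ and $(\lam_n)$, such that
\[
\|P_tf-\mu_V(f)\|\le2^{1-t/t_0}\|f-\mu_V(f)\|,\qquad t\ge0,\ f\in L^2(\mu_V).
\]
\end{itemize}
\end{thm}

For $\lam_n=cn^\delta$, the condition in (2) is $\delta\ge2/3$.

\begin{proof}
Assertion (1) is Lemma \ref{L5}(2), applied to the normalized positive and negative
parts of $f$ minus a $\mu_V$-median. For (2) we combine (1) with a bound on the action
of $P_t$ on small sets, following the scheme of \cite{A98,RW}.

(a) \emph{Bounded functions.} Let
$\Gamma_w(u)=|\nabla u|^2+\frac12\int(u(\cdot)-u(y))^2w(\cdot,y)N(\cdot,\d y)$. For
$u,g\in\D_b$, direct expansion gives
\[
2\B(u,ug)-\B(u^2,g)=2\mu(g\Gamma_w(u)).
\]
Let $u$ be bounded and in the domain of $\LL$. Take $g=\rho\wedge k$, which tends to
$\rho$ in $\D$ as $k\to\infty$. Since $\B(u^2,\rho)=0$, we get
\begin{equation}\label{diss}
-\mu_V(u\LL u)=\mu_V(\Gamma_w(u))\in[\E_V(u),\kap\E_V(u)].
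\end{equation}
So $\frac{\d}{\d t}\Var_{\mu_V}(P_tg)\le-2\E_V(P_tg)$ for bounded $g$ and $t>0$. By (1),
\begin{equation}\label{weak}
\Var_{\mu_V}(P_tg)\le\exp\big(-2t\lam_1\e^{-9R_n}/C\big)\|g\|^2
+2^{2-n/2}\|g\|_\infty^2,\qquad n\ge n_0 .
\end{equation}

(b) \emph{Small sets.} Let $n\ge n_0$, $\mu_V(A)\le4^{-n}$, $u_t=P_t1_A$ and
$r=r_{3n}\le9R_n\le3\eps n$. By the invariance of $\nu$ and Lemma \ref{L3},
\[
\mu(u_t)\le\e^r\nu(A)+8^{-n}\le3\e^rZ4^{-n},\qquad t\ge0 .
\]
Insert this into \eqref{decay}, and use $\nu(u_t^2)\le\e^r\mu(u_t^2)+\nu(|V|>r)$ and
\eqref{tail}. For small $\eps$ we obtain
\[
\|u_t\|^2\le C4^{-n}\big(\e^{18R_n-\lam_nt/4}+\e^{10\eps n}2^{-n}\big)
\le C4^{-n}\big(\e^{18R_n-\lam_nt/4}+2^{-n/2}\big).
\]
With $T=4+72/c_0$ this gives
\[
\|P_T1_A\|^2\le4^{-n}\theta_n,\qquad\theta_n:=C(\e^{-\lam_n}+2^{-n/2}).
\]
Since $\lam_n\ge c_0R_n\ge c_0Kn\lam_n^{-1/2}$, we have $\lam_n\ge(c_0Kn)^{2/3}$. Hence
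$\sum_n\theta_n<\infty$.

Now let $f\ge0$ be bounded, with $\mu_V(f>0)\le4^{-n}$. Put
$s_k=\inf\{s\ge0:\mu_V(f>s)\le4^{-k}\}$. Then
\[
f\le\sum_{k\ge n}s_{k+1}1_{\{f>s_k\}}\quad\text{a.e.},\qquad
\sum_ks_k^24^{-k}\le\tfrac43\|f\|^2 .
\]
Therefore
\[
\|P_Tf\|\le\sum_{k\ge n}s_{k+1}2^{-k}\theta_k^{1/2}
\le3\Big(\sum_{k\ge n}\theta_k\Big)^{1/2}\|f\| .
\]
Fix $n_1\ge n_0$ such that the last expression is at most $\|f\|/8$ for $n=n_1$.

(c) \emph{Conclusion.} Let $f$ be bounded, with $\mu_V(f)=0$ and $\|f\|=1$. Put
$g=(f\wedge2^{n_1})\vee(-2^{n_1})$. Then $|f-g|\le|f|$ and
$\mu_V(f\ne g)\le4^{-n_1}$. By (b), $\|P_t(f-g)\|\le1/8$ for $t\ge T$, and hence also
$|\mu_V(g)|\le1/8$. By \eqref{weak} there is $t_0\ge T$, independent of $f$, with
$\Var_{\mu_V}(P_{t_0}g)\le1/16$. Thus $\|P_{t_0}f\|\le1/2$, and (2) follows by
iteration.
\end{proof}

Finally, the examples of \S2.2 show that the condition in Theorem \ref{T2}(2) cannot
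be weakened.

\begin{exa}\label{E4}
In Example \ref{E1}, $P_t$ converges exponentially in $L^2(\mu_V)$ if and only if
$\inf_n\lam_n/(1+R_n)>0$. In Example \ref{E2} it does so if and only if $p\ge3/2$. In
the remaining cases the operator norm of $P_t-\mu_V$ equals $1$ for every $t$.
\end{exa}

\begin{proof}
Sufficiency is Theorem \ref{T2}(2). For the converse we use the test functions $f_n$
from the two examples. Their supports have $\mu_V$-measure tending to $0$, so
$\mu_V(f_n)/\|f_n\|\to0$. Since $\|P_tf_n-f_n\|\le t\|\LL f_n\|$, it suffices to show
that $\liminf_n\|\LL f_n\|/\|f_n\|=0$.

In Example \ref{E1}, the jump rates at interior points of the $n$th channel are
$\asymp\lam_n$, so $|\LL f_n|\le C\lam_n/L_n$ there. The two endpoints contribute at
most $C2^{-n}L_n^{-2}$ to $\|\LL f_n\|^2$. By \eqref{fn},
\[
\|\LL f_n\|\le\frac{C\lam_n}{1+R_n}\|f_n\| .
\]

In Example \ref{E2}, $\nabla U$ is a convex combination of $\nabla s^p$ and
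$\nabla(x+\log G+g(s))$ on $S_k$. So $|\nabla U|\le Cx_k^{p-1}$ there, and
\[
\|\LL f_k\|\le C\big(D_k^{-2}+x_k^{p-1}D_k^{-1}\big)\|f_k\|\le Cx_k^{2p-3}\|f_k\| .
\]
The factor $x_k^{2p-3}$ tends to $0$ when $p<3/2$.
\end{proof}

For $3/2\le p<2$, Example \ref{E2} is a diffusion with additive noise and smooth drift
which converges exponentially in $L^2$, although its invariant measure has no
Poincar\'e inequality. By \cite[Theorem 2.1]{W16} this is impossible when the drift is
one-sided Lipschitz. So that hypothesis cannot be dropped there.

\end{document}
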